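\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\title{Congested Crowd Motion:\\ First Order Convergence of the Prediction--Correction Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of convergence of the prediction--correction scheme for crowd motion with a hard density constraint. Each step moves the crowd with its desired velocity for a time $\tau$, and then projects it, in the 2-Wasserstein metric, onto the densities bounded by one. We prove that the error is $O(\tau)$ in every dimension, on every bounded convex domain, for every admissible initial density and for every Lipschitz velocity. The velocity may be nonlocal and need not be a gradient. To our knowledge, no rate was previously known without a gradient structure. The proof combines an approximate monotonicity of the pressure with a comparison of the work done by the discrete and the exact pressures. An explicit example shows that order one is optimal.
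\end{abstract}

\section{Introduction}

In a dense crowd, people cannot all move as they wish. The macroscopic model of Maury, Roudneff-Chupin and Santambrogio \cite{MRS} describes this by a density $\rho\le1$ which follows a desired velocity $V$, corrected by a pressure that acts only where $\rho=1$. The same equation is a Hele-Shaw flow with drift, and arises as the stiff limit of the porous medium equation \cite{AKY}. See \cite{San18} for a survey.

When $V$ is a gradient, the model is a gradient flow in the Wasserstein space. The theory of Ambrosio, Gigli and Savar\'e \cite[Chapter 4]{AGS} then gives first order convergence of the fully implicit variational scheme. Space discretizations in this setting are analyzed in \cite{LMSS,HS}. For a general $V$ there is no energy to minimize. To handle this case, Maury, Roudneff-Chupin, Santambrogio and Venel \cite{MRSV} introduced the prediction--correction scheme: transport the crowd freely, then project it back onto the admissible densities. Variants with diffusion and with moving walls appear in \cite{MS,DMS}. Convergence was obtained in \cite{MRSV} by compactness, and uniqueness of the limit for monotone fields was proved by Di Marino and M\'esz\'aros \cite{DM}. These arguments leave the order of the scheme open, and that order is the subject of this article.

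Our starting point is the analysis of parameter clipping in the Wasserstein-GAN algorithm by Delgadino, Suassuna and Cabrera \cite{DSC}. They couple a projected algorithm to its limit through particles. The discontinuous part of the vector field needs no regularity, because it is normal to a convex set and so has a sign. The discrete step has this sign up to a small defect, which gives an error of order $\tau^{1/2}$. We carry this idea from a constraint on each particle to a constraint on their density, with the pressure gradient in the role of the normal vector.

Our main result is that the error is of order $\tau$, see Theorem~\ref{thm:main}. There are two difficulties. First, the pressure has a sign along optimal couplings \cite{DM}, but the couplings produced by the scheme are not optimal, since $V$ may rotate the crowd. We show that deforming one marginal by a map $\eps$-close to the identity in the Lipschitz seminorm costs only $O(\eps^2)$, see Lemma~\ref{lem:twist}. This already gives order $1/2$. Second, each prediction can increase the squared error by a quantity of size $\tau^2$, and these increments must be cancelled. The increase is governed by the work of the exact pressure against $V$, and the correction returns the work of the discrete pressure. We compare the two works through the Helmholtz decomposition of $V$, see Section~\ref{sec:proof}.

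Several ingredients have precedents. In Hilbert spaces, order one for implicit schemes with subdifferential operators is proved in \cite{Rulla,NSV}, and our quantity $\D_n$ is the analogue of the error estimator of \cite{NSV}. Our $L^4$ bound for the pressure gradient is a discrete version, up to the boundary, of an estimate of David and Perthame \cite{DP}. Carlier and Laborde \cite{CL} used the Helmholtz decomposition to define a splitting scheme, whereas here it only supplies test functions. For explicit schemes driven by dissipative fields in the Wasserstein space, order $1/2$ is proved in \cite{CSS}. Finally, the continuity of Wasserstein projections was recently studied in \cite{DFN}, and Han and Zhu \cite{HZ} proved that the projection onto a density constraint is nonexpansive. Nonexpansiveness allows one to add up the errors of the single steps, but the pressure is not regular enough in time to bound these by $C\tau^2$ in the usual way. We do not use that result.

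\subsection{Outline of the paper}

Section~\ref{sec:setup} fixes the notation and states the results. Section~\ref{sec:example} gives an example showing that the rate is sharp. Section~\ref{sec:properties} establishes the approximate monotonicity, the a priori estimates and Theorem~\ref{thm:wp}. Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and treats noisy velocities. Section~\ref{sec:conclusion} lists some remaining questions. Appendix~\ref{app} collects the facts we need on the projection and on the Helmholtz decomposition.

\section{Set up and main results}\label{sec:setup}

Let $\Omega\subset\R^d$, $d\ge1$, be compact and convex, with volume $|\Omega|>1$. We identify absolutely continuous measures with their densities, and write $W_2$ for the 2-Wasserstein distance. The symbol $\|\cdot\|_r$ denotes the $L^r(\Omega)$ norm of a function, or the $L^r$ norm of a random variable.

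\subsection{Densities, pressures and velocities}

The admissible densities form the $W_2$-compact set
$$
\K=\Big\{\rho\in L^1(\R^d):\ 0\le\rho\le\mathbf 1_\Omega,\ \int\rho\,dx=1\Big\}.
$$
The pressures compatible with $\rho\in\K$ are
$$
\Pi(\rho)=\{f\in H^1(\Omega):\ f\ge0,\ f(1-\rho)=0\text{ a.e.}\}.
$$
If $f\in\Pi(\rho)$, then $\rho\nabla f=\nabla f$ a.e. Moreover $f$ vanishes on a set of measure at least $|\Omega|-1$, so the Sobolev--Poincar\'e inequality gives
\begin{equation}\label{eq:sob}
\|f\|_\gamma\le C\|\nabla f\|_2,\qquad \gamma=2+2/d .
\end{equation}

The desired velocity is a map $V:[0,\infty)\times\Omega\times\K\to\R^d$ such that, for some $L,M>0$,
\begin{equation}\label{eq:V}
|V|\le M,\qquad |V(t,x,\rho)-V(s,y,\sigma)|\le L\big(|t-s|+|x-y|+W_2(\rho,\sigma)\big).
\end{equation}
We extend $V$ to $x\in\R^d$ by composing with the Euclidean projection onto $\Omega$, which preserves \eqref{eq:V}. We fix a horizon $T>0$. Throughout, $C$ and the constants in $O(\cdot)$ depend only on $d,\Omega,L,M,T$.

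\subsection{The scheme}

Let $0<\tau\le\min\{1,1/(4L)\}$ and $t_n=n\tau$. Starting from $\rho^0\in\K$, set $V_n=V(t_n,\cdot,\rho^n)$ and
\begin{equation}\label{eq:scheme}
\mu^n=(\id+\tau V_n)\#\rho^n,\qquad \rho^{n+1}=P\mu^n:=\operatorname*{argmin}_{\sigma\in\K}W_2(\mu^n,\sigma).
\end{equation}
The prediction $\mu^n$ is absolutely continuous. It may exceed one, and it may leave $\Omega$. By Lemma~\ref{lem:proj}, there is a Lipschitz pressure $p_{n+1}\in\Pi(\rho^{n+1})$ such that $\id+\tau\nabla p_{n+1}$ is the optimal map from $\rho^{n+1}$ to $\mu^n$, and
\begin{equation}\label{eq:jump}
W_2^2(\rho^{n+1},\sigma)\le W_2^2(\mu^n,\sigma)-\tau^2\|\nabla p_{n+1}\|_2^2\qquad\text{for all }\sigma\in\K.
\end{equation}
We write $p^\tau_t=p_{n+1}$ for $t\in(t_n,t_{n+1}]$.

\subsection{Associated particles}

Let $X_0$ have law $\rho^0$, and let $X_{n+1}$ be the image of $X_n+\tau V_n(X_n)$ under the optimal map from $\mu^n$ to $\rho^{n+1}$. Then $X_n$ has law $\rho^n$, and for $n\ge1$
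\begin{equation}\label{eq:particles}
v_n:=\frac{X_n-X_{n-1}}{\tau}=V_{n-1}(X_{n-1})-\nabla p_n(X_n).
\end{equation}
We will follow the two scalar quantities
$$
\D_n=\E\big[\nabla p_n(X_n)\cdot v_n\big],\qquad w_n=\int_\Omega\nabla p_n\cdot V_{n-1}\,dx .
$$

\subsection{The limit equation}

The crowd motion model is
\begin{equation}\label{eq:pde}
\begin{cases}
\partial_t\rho+\Div\big(\rho\,(U_t-\nabla q_t)\big)=0,\qquad U_t=V(t,\cdot,\rho_t),\\
\rho_t\in\K,\qquad q_t\in\Pi(\rho_t),\qquad \rho_0=\rho_{in},
\end{cases}
\end{equation}
with no flux through $\partial\Omega$. A weak solution is a pair $\rho\in C([0,T];\K)$, $q\in L^2(0,T;H^1(\Omega))$ such that $q_t\in\Pi(\rho_t)$ for a.e. $t$, and
\begin{equation}\label{eq:weak}
\int\phi\,d(\rho_t-\rho_{in})=\int_0^t\!\!\int_\Omega\nabla\phi\cdot(\rho_sU_s-\nabla q_s)\,dx\,ds
\end{equation}
for all $t\in[0,T]$ and all smooth $\phi$. By density, \eqref{eq:weak} then holds for $\phi\in H^1(\Omega)$. The work of the pressure against the desired velocity, per unit time, is
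$$
w(t)=\int_\Omega\nabla q_t\cdot U_t\,dx .
$$

\subsection{Main result}

We first record the properties of the limit. For local fields, existence and uniqueness go back to \cite{MRSV,DM}. We include a proof because we need the bounds.

\begin{theorem}\label{thm:wp}
Assume \eqref{eq:V}. For every $\rho_{in}\in\K$, problem \eqref{eq:pde} has a unique weak solution. It satisfies
$$
W_2(\rho_t,\rho_s)\le C|t-s|,\qquad \|q_t\|_\infty+\|\nabla q_t\|_2\le C\ \text{ for a.e. }t,\qquad\int_0^T\|\nabla q_t\|_4^4\,dt\le C,
$$
and $w$ agrees a.e. with a function of total variation at most $C$.
\end{theorem}

The main result is the following error estimate.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:V}. For all $\rho_{in},\rho^0\in\K$ and $0<\tau\le\min\{1,1/(4L)\}$, the scheme \eqref{eq:scheme} and the solution of \eqref{eq:pde} satisfy
$$
\max_{t_n\le T}W_2(\rho^n,\rho_{t_n})\le C\big(\tau+W_2(\rho^0,\rho_{in})\big).
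$$
\end{theorem}

\begin{remark}
No regularity is assumed on the initial density or on the saturated region. The domain may have corners, and $V$ may point into the wall.
\end{remark}

The estimate also controls the pressure.

\begin{corollary}\label{cor:pressure}
If $\rho^0=\rho_{in}$, then
$$
\max_{t_N\le T}\ \min_{c\in\R}\Big\|\int_0^{t_N}(q_t-p^\tau_t)\,dt-c\Big\|_2\le C\tau,
$$
and $\nabla p^\tau\to\nabla q$ strongly in $L^2((0,T)\times\Omega)$ as $\tau\to0$.
\end{corollary}

\begin{proof}
Let $g$ be $\int_0^{t_N}(q_t-p_t^\tau)\,dt$ minus its mean, and solve $-\Delta h=g$ with homogeneous Neumann conditions. As $\Omega$ is convex, $\|\nabla h\|_{H^1}\le C\|g\|_2$ by \cite[Theorem 3.2.1.3]{Gris}. Lemma~\ref{lem:work} below, applied to a constant sequence, and Theorem~\ref{thm:main} give $\|g\|_2^2=\int\nabla g\cdot\nabla h\,dx\le C\tau\|g\|_2$.

For a.e. $t$, the function $s\mapsto\int q_t\,d\rho_s$ is maximal at $s=t$. If $t$ is also a Lebesgue point of $s\mapsto\rho_sU_s-\nabla q_s\in L^2(\Omega)$, then \eqref{eq:weak} shows that its derivative at $t$ is $w(t)-\|\nabla q_t\|_2^2$. Hence $w(t)=\|\nabla q_t\|^2_2$ a.e. The proof of Theorem~\ref{thm:wp} gives $\nabla p^\tau\rightharpoonup\nabla q$, and together with \eqref{eq:bv} it gives $\int_0^T\|\nabla p^\tau_t\|_2^2\,dt\to\int_0^Tw\,dt$. Weak convergence and convergence of the norms imply strong convergence.
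\end{proof}

If the velocity is sampled, as in stochastic gradient descent, the same framework gives the counterpart of the mean field estimate of \cite{DSC}.

\begin{proposition}\label{prop:noise}
Let $\rho^0=\rho_{in}$, and replace $V_n$ in \eqref{eq:scheme} by a random field $\hat V_n$ which is $L$-Lipschitz and bounded by $M$. Assume $\E[\hat V_n(x)\mid\hat V_0,\dots,\hat V_{n-1}]=V(t_n,x,\rho^n)$ for all $x$. Then
$$
\max_{t_n\le T}\E\,W_2^2(\rho^n,\rho_{t_n})\le C\tau .
$$
\end{proposition}

\section{Sharpness of the rate}\label{sec:example}

The following example has a nonzero pressure at all times. It shows that order one is optimal, and it displays the cancellation behind the proof.

\subsection{An explicit example}

Let $R$ be the radius of a ball of unit volume, let $z\ne0$, and suppose that $\Omega$ contains $B(0,R)$ and $B(z,R)$. Take $V(x)=-x$ and $\rho_{in}=\rho^0=\mathbf 1_{B(z,R)}$. The solution of \eqref{eq:pde} is
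$$
\rho_t=\mathbf 1_{B(c(t),R)},\qquad q_t(x)=\tfrac12\big(R^2-|x-c(t)|^2\big)_+,\qquad c(t)=e^{-t}z,
$$
since $V-\nabla q_t=-c(t)$ on the ball.

If $\rho^n=\mathbf 1_{B(c_n,R)}$, then $\mu^n$ is uniform on the ball with center $c_{n+1}=(1-\tau)c_n$ and radius $(1-\tau)R$. Lemma~\ref{lem:proj}(iii) shows that $\rho^{n+1}=\mathbf 1_{B(c_{n+1},R)}$, with $p_{n+1}=\frac12(R^2-|x-c_{n+1}|^2)_+$. Therefore
$$
W_2(\rho^n,\rho_{t_n})=|z|\big(e^{-t_n}-(1-\tau)^n\big)\ge|z|\,e^{-t_n}\big(1-e^{-t_n\tau/2}\big).
$$
At any fixed positive time, the error is at least a constant multiple of $\tau$.

In this example $w(t)=\|\nabla p_n\|_2^2=I$, where $I=\int_{B(0,R)}|x|^2dx$. The prediction shrinks the ball, which adds $\tau^2I$ to the squared error, and the correction removes the same amount. If we ignored the gain in \eqref{eq:jump}, these terms would add up to $TI\tau$, and we would only obtain order $1/2$.

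\section{Properties of the scheme and of the limit}\label{sec:properties}

The goal of this section is the following set of estimates, from which we will deduce Theorem~\ref{thm:wp}. Indices run up to $\lceil T/\tau\rceil$.

\begin{proposition}[A priori estimates]\label{prop:apriori}
For every $\rho^0\in\K$,
\begin{gather}
\|p_n\|_\infty+\|\nabla p_n\|_2+\|v_n\|_2\le C,\label{eq:bound}\\
\sum_n|\D_n|+\sum_n\big|w_n-\|\nabla p_n\|_2^2\big|+\sum_n|w_{n+1}-w_n|\le C,\label{eq:bv}\\
\tau\sum_n\big(\|\nabla p_n\|_4^4+\|v_n\|_4^4\big)\le C.\label{eq:L4}
\end{gather}
\end{proposition}

The next lemma replaces the monotonicity of the normal cone. For a convex function $u$, we denote by $D^2u$ its Alexandrov Hessian, and we set
$$
\lambda_u=\big(1-\lambda_{\min}(D^2u)\big)_+\in[0,1].
$$

\begin{lemma}[Approximate monotonicity]\label{lem:twist}
Let $\rho,\sigma\in\K$ and $\Phi=\id+B$, where $B:\R^d\to\R^d$ is $\eps$-Lipschitz and $\eps\le1/4$. Let $u:\R^d\to\R$ be convex, with $\nabla u\#\rho=\Phi\#\sigma$. Let $Z$ have law $\rho$, so that $X=\Phi^{-1}(\nabla u(Z))$ has law $\sigma$, and set $Z_r=(1-r)Z+rX$ for $r\in[0,1]$.
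\begin{enumerate}
\item[(i)] The law of $Z_r$ is supported in $\Omega$, and has density at most $\exp(2d\eps^2\min\{r,1-r\})$.
\item[(ii)] For $f\in\Pi(\sigma)$,
$$\E[\nabla f(X)\cdot(Z-X)]\le2d\eps^2\int_\Omega f\,dx.$$
\item[(iii)] For $f\in\Pi(\rho)$,
$$\E[\nabla f(Z)\cdot(X-Z)]+\frac14\int_\Omega f\lambda_u^2\,dx\le(2d+2)\eps^2\int_\Omega f\,dx.$$
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Matrix inequalities.} Let $S$ be symmetric positive definite, $Q$ antisymmetric, and $Q'=S^{-1/2}QS^{-1/2}$. The eigenvalues of $Q'$ are zero or come in pairs $\pm i\beta$. Hence
\begin{equation}\label{eq:skew}
\det S\le\det(S+Q)\le e^{d\|Q'\|^2/2}\det S,
\end{equation}
where $\|\cdot\|$ is the operator norm. Let $\|H-I\|\le4\eps/3$, and let $H_s$ be the symmetric part of $H$. Then $H_s\ge\frac23I$, and \eqref{eq:skew} gives $\det H_s\ge e^{-2d\eps^2}\det H$.

Let $A$ be symmetric positive definite. The matrix $HA$ is similar to $A^{1/2}HA^{1/2}$. Using \eqref{eq:skew} and the inequality $1-r+r\beta\ge\beta^r$, we get
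\begin{equation}\label{eq:det}
\det\big((1-r)I+rHA\big)\ge\det\big((1-r)I+rA^{1/2}H_sA^{1/2}\big)\ge e^{-2d\eps^2r}\det(HA)^r .
\end{equation}

\textbf{Proof of (i).} The statement on the support follows from the convexity of $\Omega$. The map $\Psi=\Phi^{-1}$ is bi-Lipschitz and strictly monotone, and $\Phi\#\sigma$ is absolutely continuous. So for $\rho$-a.e. $x$ the matrices $A=D^2u(x)$ and $H=D\Psi(\nabla u(x))$ exist, with $\|H-I\|\le4\eps/3$ and $\|H^{-1}-I\|\le\eps$. The Monge--Amp\`ere equation \cite{McC} reads $\rho(x)=\sigma(\Psi(\nabla u(x)))\det(HA)$. In particular $A$ is positive definite, and
\begin{equation}\label{eq:MA}
\det(HA)\ge\rho(x)>0 .
\end{equation}

For $0<r<1$, let $F_r=(1-r)\id+r\Psi\circ\nabla u$. This map is injective on the set where $u$ is differentiable. Indeed, if $F_r(x)=F_r(x')$, take the scalar product of the difference with $\nabla u(x)-\nabla u(x')$. Monotonicity forces $\nabla u(x)=\nabla u(x')$, and then $x=x'$.

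The approximate Jacobian of $F_r$ is $J_r=\det((1-r)I+rHA)$. We can also write
$$
J_r=\det(HA)\det\big(rI+(1-r)H^{-1}A^{-1}\big).
$$
Applying \eqref{eq:det} to both expressions, and using \eqref{eq:MA} and $\rho\le1$, we find
$$
J_r\ge e^{-2d\eps^2\min\{r,1-r\}}\det(HA)^r\ge e^{-2d\eps^2\min\{r,1-r\}}\rho .
$$
By the change of variables formula \cite[Lemma 5.5.3]{AGS}, the density of $Z_r$ at $F_r(x)$ is $\rho(x)/J_r(x)$. This proves (i).

\textbf{Proof of (ii).} By (i) and approximation by smooth functions, $r\mapsto g(Z_r)$ is continuous in $L^2$ for every $g\in L^2(\Omega)$. In the same way, for $f\in H^1(\Omega)$ the function $r\mapsto\E f(Z_r)$ is $C^1$ on $[0,1]$, with derivative $\E[\nabla f(Z_r)\cdot(X-Z)]$. If $f\in\Pi(\sigma)$, then $\E f(X)=\int f\,dx$, and (i) gives
$$
\E f(Z_r)-\E f(X)\le\big(e^{2d\eps^2(1-r)}-1\big)\int f\,dx .
$$
Divide by $1-r$ and let $r\to1$.

\textbf{Proof of (iii).} The formula for the density of $Z_r$ gives $\E[f(Z_r)J_r(Z)/\rho(Z)]\le\int f\,dx=\E f(Z)$. Thus
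$$
\frac{\E f(Z)-\E f(Z_r)}{r}\ge\E\big[f(Z_r)\theta_r(Z)\big],\qquad\theta_r:=\frac{J_r/\rho-1}{r}\ge-2d\eps^2 .
$$
On $\{\rho=1\}$ we have $\theta_r\to\tr(HA)-d$ as $r\to0$, and elsewhere $f=0$. Take a sequence $r\to0$ along which $f(Z_r)\to f(Z)$ almost surely. Fatou's lemma, applied to $f(Z_r)(\theta_r(Z)+2d\eps^2)$, yields
\begin{equation}\label{eq:fatou}
\E[\nabla f(Z)\cdot(Z-X)]\ge\int_{\{\rho=1\}}f\,\big(\tr(HA)-d\big)\,dx .
\end{equation}
Let $\beta_1\le\dots\le\beta_d$ be the eigenvalues of $A^{1/2}H_sA^{1/2}$. Their sum is $\tr(HA)$. On $\{\rho=1\}$ their product is at least $e^{-2d\eps^2}$, by \eqref{eq:MA}. Since $\beta-1-\log\beta\ge\frac12(1-\beta)_+^2$, we obtain
$$
\tr(HA)-d\ge\tfrac12(1-\beta_1)_+^2-2d\eps^2 .
$$
Finally $\beta_1\le(1+2\eps)\lambda_{\min}(A)$, so $\lambda_u\le(1-\beta_1)_++2\eps$. Hence $\tr(HA)-d\ge\frac14\lambda_u^2-(2d+2)\eps^2$ on $\{\rho=1\}$, and \eqref{eq:fatou} gives (iii).
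\end{proof}

Taking $B=0$ in (i), we recover the known inequality \cite{Loe,MRS}
\begin{equation}\label{eq:loeper}
\Big|\int f\,d(\rho-\sigma)\Big|\le\|\nabla f\|_2\,W_2(\rho,\sigma),\qquad\rho,\sigma\in\K,\quad f\in H^1(\Omega).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:apriori}]
Lemma~\ref{lem:twist} applies to $(X,Z)=(X_{n-1},X_n)$, with $B=\tau V_{n-1}$, $\eps=L\tau$, and the convex function $u_n=\frac12|x|^2+\tau p_n$ of Lemma~\ref{lem:proj}.

\textbf{Uniform bounds.} For $k\ge0$, let $f=(p_n-k)_+\in\Pi(\rho^n)$ and $m(k)=|\{p_n>k\}\cap\Omega|\le1$. By Lemma~\ref{lem:twist}(iii), \eqref{eq:particles} and \eqref{eq:sob},
$$
\|\nabla f\|_2^2\le M\|\nabla f\|_1+C\tau\|f\|_1\le C\,m(k)^{1/2}\|\nabla f\|_2 .
$$
The choice $k=0$ bounds $\|\nabla p_n\|_2$, and hence $\|v_n\|_2$. Using \eqref{eq:sob} again, we get
$$
m(k')\le C(k'-k)^{-\gamma}m(k)^{\gamma/2}\qquad\text{for }k'>k\ge0.
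$$
Since $\gamma/2>1$, Stampacchia's lemma \cite[Chapter II, Lemma B.1]{KS} gives $m(k)=0$ for $k\ge C$. This proves \eqref{eq:bound}. In particular,
\begin{equation}\label{eq:step}
W_2(\rho^n,\rho^{n-1})\le\|X_n-X_{n-1}\|_2\le C\tau,\qquad\|V_n-V_{n-1}\|_\infty\le C\tau .
\end{equation}

\textbf{Variation in time.} Write $\xi_n=\nabla p_n(X_n)$ and $G_n=V_{n-1}(X_{n-1})=v_n+\xi_n$. By \eqref{eq:step}, $\|G_{n+1}-G_n\|_2\le C\tau$. Apply Lemma~\ref{lem:twist} with $f=p_n$, using (iii) for the pair $(X_{n-1},X_n)$ and (ii) for the pair $(X_n,X_{n+1})$. We obtain
\begin{equation}\label{eq:signs}
\frac1{4\tau}\int_\Omega p_n\lambda_{u_n}^2\,dx\le\D_n+C\tau,\qquad\E[\xi_n\cdot v_{n+1}]\le C\tau .
\end{equation}
It follows that
\begin{align*}
-C\tau\le\D_{n+1}&\le\E[(\xi_{n+1}-\xi_n)\cdot v_{n+1}]+C\tau\\
&\le-\E[(v_{n+1}-v_n)\cdot v_{n+1}]+C\tau\le\tfrac12\|v_n\|_2^2-\tfrac12\|v_{n+1}\|_2^2+C\tau .
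\end{align*}
Summing, and using $|\D_1|\le C$, gives $\sum|\D_n|\le C$. The same chain shows that the bounded sequence $\|v_n\|_2^2$ increases by at most $C\tau$ per step, so its total variation is at most $C$. Moreover $w_n=\E[\xi_n\cdot G_n]+O(\tau)$ by \eqref{eq:step}, and
$$
\E[\xi_n\cdot G_n]=\|\nabla p_n\|_2^2+\D_n=\|G_n\|_2^2-\|v_n\|_2^2-\D_n .
$$
These two identities give the rest of \eqref{eq:bv}.

\textbf{Higher integrability.} Fix $n$ and drop it from the notation. Choose a ball $B(x_0,r_0)\subset\Omega$ and put $\kappa=M/r_0$. Let $\eta_\delta$ be a mollifier of radius $\delta\le\tau M$, and define on $\Omega$
$$
\zeta_\delta(x)=\frac{\nabla(u*\eta_\delta)(x)-x}{\tau}-\kappa(x-x_0).
$$
The closed convex set $\Omega+\overline B(0,\tau M)$ contains the support of the prediction. By Lemma~\ref{lem:proj}(ii), it contains $\nabla(u*\eta_\delta)(x)$ for every $x\in\Omega$. At a boundary point with outer unit normal $\nu$, we therefore have $\zeta_\delta\cdot\nu\le M-\kappa r_0=0$.

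The singular part of the distributional Hessian of $u$ is nonnegative. Hence the symmetric matrix $D\zeta_\delta$ is bounded below by $-(\tau^{-1}\lambda_u*\eta_\delta+\kappa)I$, and
$$
\Div(|\zeta_\delta|^2\zeta_\delta)\ge-(d+2)\big(\tau^{-1}\lambda_u*\eta_\delta+\kappa\big)|\zeta_\delta|^2 .
$$
Multiply by $p\ge0$ and integrate by parts. The boundary term has the favorable sign. Letting $\delta\to0$ by dominated convergence, we find for $\zeta=\nabla p-\kappa(x-x_0)$ that
$$
\int_\Omega|\zeta|^2\zeta\cdot\nabla p\,dx\le(d+2)\int_\Omega p\,(\tau^{-1}\lambda_u+\kappa)|\zeta|^2\,dx .
$$
The left side is at least $\|\zeta\|_4^4-C\|\zeta\|_3^3$. Young's inequality, $\|p\|_\infty\le C$ and \eqref{eq:signs} now give
$$
\|\nabla p_n\|_4^4\le C\Big(1+\tau^{-2}\int_\Omega p_n\lambda_{u_n}^2\,dx\Big)\le C\big(1+\tau^{-1}|\D_n|\big).
$$
Together with \eqref{eq:bv} and \eqref{eq:particles}, this proves \eqref{eq:L4}.
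\end{proof}

We next compare one prediction step with a weak solution.

\begin{lemma}[Prediction step]\label{lem:prediction}
Let $(\rho,q)$ be any weak solution, $\sigma\in\K$, $t_{n+1}\le T$ and $b=V(t_n,\cdot,\sigma)$. Then
\begin{align*}
W_2^2\big((\id+\tau b)\#\sigma,\rho_{t_{n+1}}\big)\le{}&(1+C\tau)W_2^2(\sigma,\rho_{t_n})+2\int_{t_n}^{t_{n+1}}(t-t_n)\,w(t)\,dt\\
&+C\tau^2\int_{t_n}^{t_{n+1}}\big(1+\|\nabla q_t\|_2^2\big)\,dt .
\end{align*}
\end{lemma}

\begin{proof}
For $s\in[0,\tau]$, put $t=t_n+s$ and $\delta(s)=W_2((\id+sb)\#\sigma,\rho_t)$. Both curves consist of absolutely continuous measures supported in a fixed ball, and solve continuity equations with square integrable velocities. So $\delta^2$ is absolutely continuous. For a.e. $s$, the derivative of $\frac12\delta^2$ is the integral, against the optimal plan, of the difference of the positions times the difference of the velocities \cite[Corollary 5.25]{San15}.

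Take $(X,Z)$ as in Lemma~\ref{lem:twist} for $\rho_t$, $\sigma$ and $B=sb$, and let $Y=X+sb(X)$. The pair $(Y,Z)$ is optimal, so
$$
\tfrac12(\delta^2)'=\E\big[(Y-Z)\cdot(b(X)-U_t(Z))\big]+\E[\nabla q_t(Z)\cdot(X-Z)]+s\,\E[\nabla q_t(Z)\cdot b(X)] .
$$
We have $W_2(\sigma,\rho_t)\le\|X-Z\|_2\le\delta+M\tau$, and hence $\|b(X)-U_t(Z)\|_2\le C(\delta+\tau)$. The first term is thus at most $C\delta(\delta+\tau)$. The second is at most $C\tau^2\|\nabla q_t\|_2$, by Lemma~\ref{lem:twist}(iii) and \eqref{eq:sob}. The third is at most $s\,w(t)+C\tau\|\nabla q_t\|_2(\delta+\tau)$. Therefore
\begin{equation}\label{eq:ode}
(\delta^2)'\le C\delta^2+2s\,w(t)+C\tau^2\big(1+\|\nabla q_t\|_2^2\big).
\end{equation}
Since $|w(t)|\le M\|\nabla q_t\|_2$, Gronwall's inequality gives
$$
\sup_{[0,\tau]}\delta^2\le C\delta(0)^2+C\tau\int_{t_n}^{t_{n+1}}\big(1+\|\nabla q_t\|_2^2\big)\,dt .
$$
Insert this in the right side of \eqref{eq:ode} and integrate.
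\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
\textbf{Existence and bounds.} Run the scheme from $\rho_{in}$. On $(t_n,t_{n+1}]$, set $\rho^\tau_t=\rho^{n+1}$, $V^\tau_t=V_n$ and $w^\tau(t)=w_{n+1}$. By \eqref{eq:step} and the Arzel\`a--Ascoli argument, along a sequence $\tau\to0$ the curves $\rho^\tau$ converge uniformly to a $C$-Lipschitz curve $\rho$ in $\K$. Then $V^\tau\to U$ uniformly. We may also assume that $p^\tau\rightharpoonup q$ in $L^2(0,T;H^1(\Omega))$. The limit $q$ is nonnegative, and inherits the stated bounds from \eqref{eq:bound} and \eqref{eq:L4}.

For smooth $\phi$, Taylor's formula and \eqref{eq:particles} give
$$
\Big|\int\phi\,d(\rho^{n+1}-\rho^n)-\tau\int_\Omega\nabla\phi\cdot(\rho^{n+1}V_n-\nabla p_{n+1})\,dx\Big|\le C\|\phi\|_{C^2}\tau^2 .
$$
Summing and passing to the limit yields \eqref{eq:weak}. By \eqref{eq:loeper},
$$
0\le\int_\Omega p_t^\tau(1-\rho_t)\,dx=\int p^\tau_t\,d(\rho^\tau_t-\rho_t)\le C\,W_2(\rho^\tau_t,\rho_t)\to0
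$$
uniformly in $t$. So $q_t\in\Pi(\rho_t)$ for a.e. $t$. Finally $w^\tau\rightharpoonup w$ in $L^2(0,T)$, and the bound on the variation of $w$ follows from \eqref{eq:bv} by lower semicontinuity.

\textbf{Uniqueness.} Let $(\rho,q)$ be any weak solution, and put $e_n=W_2(\rho^n,\rho_{t_n})$. Lemma~\ref{lem:prediction} and \eqref{eq:jump} give
$$
e_{n+1}^2\le(1+C\tau)e_n^2+C\tau\int_{t_n}^{t_{n+1}}\big(1+\|\nabla q_t\|_2^2\big)\,dt .
$$
Hence $\max_n e_n^2\le C\tau\int_0^T(1+\|\nabla q_t\|_2^2)\,dt$. So $\rho$ is the limit of the scheme, and it is unique. Given $\rho$, equation \eqref{eq:weak} determines $q_t$ up to a constant for a.e. $t$. The constant is fixed by the condition $q_t=0$ on $\Omega\cap\{\rho_t<1\}$, a set of positive measure. In particular, the limits above hold without passing to a subsequence.
\end{proof}

\section{First order approximation of the crowd dynamics}\label{sec:proof}

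In this section $(\rho,q)$ is the solution given by Theorem~\ref{thm:wp}, the scheme starts from any $\rho^0\in\K$, and $e_n=W_2(\rho^n,\rho_{t_n})$. By \eqref{eq:step} and the Lipschitz continuity of $\rho$,
\begin{equation}\label{eq:close}
W_2(\rho_t,\rho^{n+1})+\|U_t-V_n\|_\infty\le C(\tau+e_n)\qquad\text{for }t\in[t_n,t_{n+1}].
\end{equation}
For $t_N\le T$, we abbreviate
$$
\mathcal R_N=\tau+e_0+e_N+\tau\sum_{n<N}e_n .
$$
We have no pointwise bound for the difference of the two pressures. The next lemma controls it after integration in time, linearly in the error of the densities.

\begin{lemma}[Comparison of the pressures]\label{lem:work}
Let $h_0,\dots,h_{N-1}\in H^2(\Omega)$ satisfy $\|\nabla h_n\|_{H^1}\le1$ and $\|\nabla h_n-\nabla h_{n-1}\|_2\le\tau$. Then
$$
\Big|\sum_{n<N}\int_{t_n}^{t_{n+1}}\!\!\int_\Omega\nabla(q_t-p_{n+1})\cdot\nabla h_n\,dx\,dt\Big|\le C\,\mathcal R_N .
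$$
\end{lemma}

\begin{proof}
Let $g_n=\nabla h_n\cdot V_n$, so that $\|g_n\|_{H^1}\le C$. Testing \eqref{eq:weak} with $h_n$ and using \eqref{eq:close}, we get
\begin{equation}\label{eq:chain1}
\int h_n\,d(\rho_{t_{n+1}}-\rho_{t_n})=\int_{t_n}^{t_{n+1}}\Big(\int g_n\,d\rho_t-\int_\Omega\nabla q_t\cdot\nabla h_n\,dx\Big)dt+O\big(\tau(\tau+e_n)\big).
\end{equation}

For the scheme, let $Z_r=(1-r)X_{n+1}+rX_n$. By Lemma~\ref{lem:twist}(i), it takes values in $\Omega$ and has density at most $C$. Taylor's formula gives
\begin{align*}
\E\big|h_n(X_{n+1})-h_n(X_n)-\tau\nabla h_n(X_{n+1})\cdot v_{n+1}\big|
&\le\tau^2\int_0^1\E\big[|D^2h_n(Z_r)|\,|v_{n+1}|^2\big]dr\\
&\le C\tau^2\|D^2h_n\|_2\|v_{n+1}\|_4^2 .
\end{align*}
This holds first for smooth $h_n$, and then for $h_n\in H^2(\Omega)$ by density. We insert \eqref{eq:particles} and use $\|V_n(X_n)-V_n(X_{n+1})\|_2\le C\tau$ to obtain
\begin{equation}\label{eq:chain2}
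\int h_n\,d(\rho^{n+1}-\rho^n)=\tau\int g_n\,d\rho^{n+1}-\tau\int_\Omega\nabla p_{n+1}\cdot\nabla h_n\,dx+O\big(\tau^2(1+\|v_{n+1}\|_4^2)\big).
\end{equation}

Subtract \eqref{eq:chain2} from \eqref{eq:chain1} and sum over $n<N$. By \eqref{eq:L4}, the remainders add up to $O(\mathcal R_N)$. So do the terms with $g_n$, because \eqref{eq:loeper} and \eqref{eq:close} give $|\int g_n\,d(\rho_t-\rho^{n+1})|\le C(\tau+e_n)$. With $\omega_n=\rho_{t_n}-\rho^n$, the left sides add up to
$$
\sum_{n<N}\int h_n\,d(\omega_{n+1}-\omega_n)=\int h_{N-1}\,d\omega_N-\int h_0\,d\omega_0-\sum_{n=1}^{N-1}\int(h_n-h_{n-1})\,d\omega_n .
$$
By \eqref{eq:loeper}, the absolute value of this expression is at most $\mathcal R_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Lemma~\ref{lem:prediction} for $\sigma=\rho^n$ with \eqref{eq:jump} for $\sigma=\rho_{t_{n+1}}$. Since $\|\nabla q_t\|_2\le C$,
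$$
e_{n+1}^2\le(1+C\tau)e_n^2+C\tau^3+2\int_{t_n}^{t_{n+1}}(t-t_n)\,w(t)\,dt-\tau^2\|\nabla p_{n+1}\|_2^2 .
$$
Summing over $n<N$ and regrouping the last two terms, we get
\begin{equation}\label{eq:sum}
e_N^2\le e_0^2+C\tau^2+C\tau\sum_{n<N}e_n^2+I+II+III,
\end{equation}
where
\begin{gather*}
I=2\sum_{n<N}\int_{t_n}^{t_{n+1}}\Big(t-t_n-\frac\tau2\Big)w(t)\,dt,\qquad
II=\tau^2\sum_{n<N}\big(w_{n+1}-\|\nabla p_{n+1}\|_2^2\big),\\
III=\tau\sum_{n<N}\int_{t_n}^{t_{n+1}}\big(w(t)-w_{n+1}\big)\,dt .
\end{gather*}

The weight in $I$ has mean zero on each interval. So the $n$-th term is at most $\tau^2$ times the oscillation of $w$ on that interval, and Theorem~\ref{thm:wp} gives $I\le C\tau^2$. By \eqref{eq:bv}, we also have $II\le C\tau^2$.

For $III$, let $\nabla h_n$ be the orthogonal projection of $V_n$ onto the gradients in $L^2(\Omega;\R^d)$. Lemma~\ref{lem:helm} gives $\|\nabla h_n\|_{H^1}\le C$, and \eqref{eq:step} gives $\|\nabla h_n-\nabla h_{n-1}\|_2\le C\tau$. The pressures do not see the difference between $V_n$ and $\nabla h_n$. Thus, using \eqref{eq:close}, for a.e. $t\in[t_n,t_{n+1}]$
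$$
w_{n+1}=\int_\Omega\nabla p_{n+1}\cdot\nabla h_n\,dx,\qquad w(t)=\int_\Omega\nabla q_t\cdot\nabla h_n\,dx+O(\tau+e_n).
$$
Lemma~\ref{lem:work}, applied to $h_n/C$, and Young's inequality give
$$
III\le C\tau\,\mathcal R_N\le\tfrac12e_N^2+C(e_0^2+\tau^2)+C\tau\sum_{n<N}e_n^2 .
$$
Returning to \eqref{eq:sum}, we conclude that
$$
e_N^2\le C(e_0^2+\tau^2)+C\tau\sum_{n<N}e_n^2\qquad\text{whenever }t_N\le T .
$$
The discrete Gronwall inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:noise}]
Condition on $\hat V_0,\dots,\hat V_{n-1}$, and let $b=V(t_n,\cdot,\rho^n)$. Let $\Gamma$ be the coupling of $\rho^n$ and $\rho_{t_{n+1}}$ for which $(x+\tau b(x),z)$ is optimal. By \eqref{eq:jump},
$$
e_{n+1}^2\le\int|x+\tau\hat V_n(x)-z|^2\,d\Gamma(x,z).
$$
The plan $\Gamma$ is determined by the past. As in \cite{DSC}, the term that is linear in $\hat V_n-b$ therefore has conditional mean zero. The conditional expectation of $e_{n+1}^2$ is thus at most $W_2^2((\id+\tau b)\#\rho^n,\rho_{t_{n+1}})+M^2\tau^2$. By Lemma~\ref{lem:prediction} and Theorem~\ref{thm:wp}, this is at most $(1+C\tau)e_n^2+C\tau^2$. Take expectations and iterate.
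\end{proof}

\section{Conclusions and future directions}\label{sec:conclusion}

For Lipschitz velocities on convex domains, the prediction--correction scheme has order exactly one. This is the order of the explicit Euler method without constraints, although the pressure can jump in time when saturated regions collide. The errors made at the constraint cancel because the total work of the pressure can be recovered from the evolution of the density.

Our proof does not cover rooms with obstacles or exits. Convexity of $\Omega$ enters in \eqref{eq:jump}, in Lemma~\ref{lem:twist}, in the $L^4$ estimate and in the regularity of the Helmholtz decomposition. Nor does it cover velocities that are only one-sided Lipschitz, for which uniqueness is known \cite{DM}, since Lemma~\ref{lem:twist} needs a bound on the antisymmetric part of $DV$. It would also be interesting to find the order of the splitting with diffusion in \cite{MS}, and a rate for the strong convergence in Corollary~\ref{cor:pressure}.

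\appendix
\section{The projection and the Helmholtz decomposition}\label{app}

The two lemmas below are essentially known. See \cite{MRS,DMSV} for the first and \cite[Chapter 3]{Gris} for the method of the second. We give short proofs of the forms that we use.

\begin{lemma}\label{lem:proj}
Let $\mu$ be an absolutely continuous probability measure on $\R^d$ with compact support.
\begin{enumerate}
\item[(i)] $W_2(\mu,\cdot)$ has a unique minimizer $\rho=P\mu$ in $\K$, and
$$W_2^2(\rho,\sigma)\le W_2^2(\mu,\sigma)-W_2^2(\mu,\rho)\qquad\text{for all }\sigma\in\K.$$
\item[(ii)] There is a Lipschitz function $\pi$ on $\R^d$ such that $\pi|_\Omega\in\Pi(\rho)$, the function $u=\frac12|x|^2+\pi$ is convex, and $\nabla u\#\rho=\mu$. Moreover $\nabla u(x)\in\{x\}\cup\supp\mu$ for a.e. $x\in\R^d$.
\item[(iii)] Conversely, if some $\rho\in\K$ admits a function $\pi$ as in (ii), then $\rho=P\mu$.
\end{enumerate}
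\end{lemma}

\begin{proof}
(i) A minimizer $\rho$ exists by compactness. Let $T_0$ and $T_1$ be the optimal maps from $\mu$ to $\rho$ and to $\sigma$. The measures $((1-r)T_0+rT_1)\#\mu$ are supported in $\Omega$. They have density at most one, because every $L^m$ energy with $m>1$ is convex along generalized geodesics \cite[Proposition 9.3.9]{AGS}. So they belong to $\K$, and $T_0$ is the point of the segment $[T_0,T_1]\subset L^2(\mu)$ closest to $\id$. In the norm of $L^2(\mu)$, this gives
$$
\|T_1-T_0\|^2\le\|T_1-\id\|^2-\|T_0-\id\|^2 .
$$
The inequality and the uniqueness follow.

(ii) For $\varphi\in C(\Omega)$, let $\varphi^c(y)=\min_{x\in\Omega}(\frac12|x-y|^2-\varphi(x))$. By Kantorovich duality,
$$
\tfrac12W_2^2(\sigma,\mu)=\max_\varphi\Big(\int\varphi\,d\sigma+\int\varphi^c\,d\mu\Big)\qquad\text{for }\sigma\in\K .
$$
We may restrict $\varphi$ to the compact convex set of functions that vanish at a fixed point of $\Omega$ and have Lipschitz constant at most $\operatorname{diam}(\Omega\cup\supp\mu)$. The expression is continuous, affine in $\sigma$ and concave in $\varphi$. The minimax theorem therefore gives a Kantorovich potential $\varphi$ for $(\rho,\mu)$ such that $\rho$ minimizes $\int\varphi\,d\sigma$ over $\K$.

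Define $\tilde\varphi(x)=\min_{y\in\supp\mu}(\frac12|x-y|^2-\varphi^c(y))$ on $\R^d$. Then $\tilde\varphi\ge\varphi$ on $\Omega$, with equality $\rho$-a.e., so $\rho$ also minimizes $\int\tilde\varphi\,d\sigma$. Hence there is $\ell\in\R$ such that, a.e. in $\Omega$, we have $\rho=1$ where $\tilde\varphi<\ell$ and $\rho=0$ where $\tilde\varphi>\ell$.

The function $\psi=\frac12|x|^2-\tilde\varphi$ is convex, $\nabla\psi\in\supp\mu$ a.e., and $\nabla\psi\#\rho=\mu$. Take $\pi=(\ell-\tilde\varphi)_+$, which is locally Lipschitz and compactly supported. Then $u=\max\{\frac12|x|^2,\psi+\ell\}$ is convex. We have $\nabla u=\nabla\psi$ a.e. on $\{\tilde\varphi\le\ell\}$, and $\nabla u=\id$ elsewhere. This proves (ii).

(iii) The function $-\pi$ is a Kantorovich potential for $(\rho,\mu)$. So for $\sigma\in\K$,
$$
\tfrac12W_2^2(\sigma,\mu)-\tfrac12W_2^2(\rho,\mu)\ge\int\pi\,d(\rho-\sigma)=\int_\Omega\pi(1-\sigma)\,dx\ge0 .\qedhere
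$$
\end{proof}

\begin{lemma}\label{lem:helm}
Let $b:\R^d\to\R^d$ be Lipschitz, and let $h\in H^1(\Omega)$ satisfy $\int_\Omega(b-\nabla h)\cdot\nabla\phi\,dx=0$ for all $\phi\in H^1(\Omega)$. Then $h\in H^2(\Omega)$, and
$$
\|\nabla h\|_2\le\|b\|_2,\qquad\|D^2h\|_2\le2\sqrt{d|\Omega|}\,\operatorname{Lip}(b).
$$
\end{lemma}

\begin{proof}
The first bound holds because $\nabla h$ is an orthogonal projection of $b$. Suppose first that $\Omega$ and $b$ are smooth. Then $h$ is smooth up to the boundary, and $Y=b-\nabla h$ is divergence free and tangent to $\partial\Omega$. With $\nu$ the outer unit normal,
$$
\int_\Omega\tr\big((DY)^2\big)\,dx=\int_{\partial\Omega}\nu\cdot(Y\cdot\nabla)Y=-\int_{\partial\Omega}Y\cdot(Y\cdot\nabla)\nu\le0,
$$
because $\Omega$ is convex. So, in the Frobenius norm, the symmetric part of $DY$ is no larger in $L^2$ than its antisymmetric part. These parts are $(Db)_s-D^2h$ and $Db-(Db)_s$. Hence $\|D^2h\|_2\le2\|Db\|_2$.

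In general, take smooth convex sets $\Omega_k\supset\Omega$ converging to $\Omega$, and mollifications $b_k$ of $b$. Normalize the corresponding solutions $h_k$ to have mean zero on $\Omega$. They are bounded in $H^2(\Omega)$, and $\nabla h_k$ is bounded in $L^2(\Omega_k)$. Since $|\Omega_k\setminus\Omega|\to0$, any weak limit satisfies the equation for $h$ against all smooth $\phi$. It therefore equals $h$ up to a constant, and the bound passes to the limit.
\end{proof}

\end{document}
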